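\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{PBW algebras at numerical values of $\hbar$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Shoikhet attached to a polynomial Poisson bivector $\alpha$ a system of
relations $x_ix_j-x_jx_i=\hbar\,\Sym(\alpha_{ij})+\mathcal O(\hbar^2)$
which has the Poincar\'e-Birkhoff-Witt property over $\C[[\hbar]]$. We
prove a version of this theorem in which $\hbar$ is a complex number. For
any quadratic $\alpha$ the relations can be taken algebraic in $\hbar$,
and then, for \emph{every} small $\hbar$, the symmetrization map from the
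polynomial algebra to the quantum algebra is bijective in all degrees up to
$0.3/(|\hbar|\,\|\alpha\|)$. The constant is independent of $\alpha$ and
of the number of variables. The range is optimal up to this constant: no
choice of relations allows a constant greater than $2\pi$. A range of the
same order holds for all brackets of weight zero with respect to positive
weights of the variables. We also prove such a theorem for an individual
quadratic algebra, assuming only that its cubic component has the right
dimension.

The dimensions of the graded components can stay classical after the
symmetrization map has degenerated. We show that this holds in all degrees
and for all small $\hbar$, with suitable relations, if $\alpha$ is
quadratic and has a linear symmetry with eigenspaces of dimension at most
three, and also for every quadratic $\alpha$ in at most four variables.
\end{abstract}

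\section*{Introduction}

\subsection{}
Let $V$ be a complex vector space with a basis $x_1,\dots,x_n$, and let
$\alpha$ be a polynomial Poisson bivector on $V^*$, so that $S(V)$ carries
the bracket $\{x_i,x_j\}=\alpha_{ij}$. By applying the Kontsevich formality
[K97] to the exterior algebra, Shoikhet [Sh07] obtained relations
\begin{equation}\label{intro1}
x_ix_j-x_jx_i=R_{ij}(\hbar),\qquad
R_{ij}(\hbar)=\hbar\,\Sym(\alpha_{ij})+\mathcal O(\hbar^2).
\end{equation}
Here $\Sym\colon S(V)\to T(V)$ is the symmetrization. His theorem says that
the algebra with these relations has the size of $S(V)$ in each order of
$\hbar$.

The classical Poincar\'e-Birkhoff-Witt (PBW) theorem has no formal
parameter: it says that $\Sym\colon S(\mathfrak g)\to\mathcal U(\mathfrak
g)$ is bijective. In [Sh07, Section 2.2] it is reached by setting
$\hbar=1$. We ask what remains of it when $\alpha$ is not linear and
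$\hbar$ in (\ref{intro1}) is a number.

Give the variables positive weights, and suppose that $\alpha$ is
homogeneous. If the bracket lowers the weight, as a linear one does, the
relations are polynomial in $\hbar$ and all nonzero values of $\hbar$ are
equivalent by rescaling. The formal theorem then answers the question. If
the bracket raises the weight, the $R_{ij}$ are in general infinite series
in the $x$'s. We study the borderline case, in which the bracket
\emph{preserves} the weight. Its main instance is a quadratic bracket, with
all weights equal to $1$. Here $\hbar$ is in general a true parameter, as
one sees from quantum planes or Sklyanin algebras.

\subsection{}
Let $\alpha$ be quadratic, and let $\|\alpha\|$ be its norm, defined in
Section 1.1. Our main result (Theorem 2.3) gives relations (\ref{intro1}),
algebraic in $\hbar$, such that the algebra $A_\hbar$ they define has the
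following property for \emph{every} sufficiently small complex $\hbar$:
\begin{equation}\label{intro2}
\Sym\colon S^m(V)\to (A_\hbar)_m\quad\text{is bijective for all}\quad
m\le\frac{0.3}{|\hbar|\,\|\alpha\|}.
\end{equation}
These relations can be made to agree with Shoikhet's ones to any prescribed
order. For other weights only the constant changes.

One would like to remove the restriction on $m$, but this is impossible.
For $\{x,y\}=xy$, and for any choice of the relations, the symmetrization
map has a kernel in degree $m$ at a point $\hbar_m\sim 2\pi i/m$
(Proposition 2.4). So (\ref{intro2}) is sharp up to the constant.

A version of (\ref{intro2}) needs no family at all (Theorem 1.5). Consider
one algebra with quadratic relations $uv-vu=\varphi(u,v)$ whose cubic
component has the dimension of $S^3(V)$. Then $\Sym$ is bijective in all
degrees $m\le 1/(5\|\varphi\|)$.

\subsection{}
A weaker form of the PBW property asks only that
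\begin{equation}\label{intro3}
\dim (A_\hbar)_m=\dim S^m(V)\quad\text{for all $m$ and all }
|\hbar|<\hbar_0,
\end{equation}
with $\hbar_0$ independent of $m$. We prove it (Theorem 2.8) when the
quadratic bivector $\alpha$ is annihilated by some $Z\in\mathfrak{gl}(V)$
whose eigenspaces have dimension at most $3$, and for all quadratic
$\alpha$ when $\dim V\le4$. For a general quadratic $\alpha$ we can neither
prove nor disprove (\ref{intro3}). In that generality we only know from
(\ref{intro2}) that it cannot fail in degrees up to
$0.3/(|\hbar|\,\|\alpha\|)$.

\subsection{}
Let us compare this with earlier work. Calaque, Felder and Rossi [CFR]
proved that Shoikhet's algebra is isomorphic to the Kontsevich
star-algebra; their result is formal in $\hbar$. The convergence of the
canonical quadratic relations is a separate question, raised in [K01]. We
bypass it by a standard use of Artin approximation. Convergence by itself
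does not tell whether the PBW property holds at a given value of $\hbar$.

The closest general result is Drinfeld's Koszul deformation principle
[Dr], [PP, Chapter 6]. For each degree it gives some neighbourhood of the
commutative point in which the dimension is right, and hence the PBW
property away from countably many values of $\hbar$. Generic
specializations are also the subject of [Sh14]. Theorem 1.5 is a
quantitative form of Drinfeld's principle for the polynomial algebra, with
the optimal order of the radius.

Results for all values of the parameters are known for particular families,
by Gr\"obner bases or by geometry; see [ATV], [SS], [BS]. Pym [P] quantized
the generic unimodular quadratic brackets in four variables, and we use the
classification described there. The difficulty with (\ref{intro3}) in
general is the absence of a bound on the degree in which a failure can
first occur. This is pointed out, already for four generators, in the
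recent preprint [KAS].

\subsection{}
Symmetrizing a word of length $m$ takes $m(m-1)/4$ transpositions on
average, so a direct perturbation argument stops at degrees of order
$|\hbar|^{-1/2}$. Instead, we compare all words with the powers $\ell^m$,
$\ell\in V$, and move one letter at a time. This leads to a maximum
principle for linear functionals on the algebra, which is proved in
Section 1. Poisson structures enter in Section 2.

\section{The main estimate}

\subsection{Notation}
The space $V$ is finite-dimensional and graded by positive integers, called
weights. A subscript $m$ denotes the component of weight $m$. We fix a
Hermitian norm $|\cdot|$ on $V$, and write the product in $T(V)$ without
the tensor sign.

Let $\varphi\colon\Lambda^2V\to T(V)$ be a linear map preserving the
weight. Put
$$
r(u,v)=uv-vu-\varphi(u,v),\qquad A=A(\varphi)=T(V)/I,
$$
where $I$ is the two-sided ideal generated by all $r(u,v)$. We also write
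$\Sym$ for the composition $S(V)\to T(V)\to A$. Fix $d\ge2$ such that any
word whose weight occurs in $\Lambda^2V$ has length at most $d$, and put
$D=d-1$. In the \emph{quadratic case} all weights are $1$, and we take
$d=2$.

A \emph{unit word} is a product $y_1\cdots y_r$ of vectors with
$|y_i|\le1$; the vectors need not be homogeneous. The \emph{mass} of a
linear combination is the sum of the absolute values of its coefficients.
For $t\in T(V)$ let $\|t\|$ be the least mass of a presentation of $t$ as a
combination of unit words. This is the sum of the projective tensor norms
of the components of $t$ in the spaces $V^{\otimes j}$. Put
$$
\eps=\|\varphi\|=\max_{|u|,|v|\le1}\|\varphi(u,v)\|.
$$
For a bivector $\alpha$ we denote by $\Sym\,\alpha$ the map
$u\wedge v\mapsto\Sym\{u,v\}$, and put $\|\alpha\|=\|\Sym\,\alpha\|$.

We use the following theorem of Banach [Ba]. If $B$ is a symmetric
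multilinear form on a Hermitian space, then
\begin{equation}\label{banach}
\max_{|y_i|\le1}|B(y_1,\dots,y_k)|=\max_{|\ell|\le1}|B(\ell,\dots,\ell)|.
\end{equation}

\subsection{A lemma}
The identity below is the one underlying the classical formula for the
differential of the exponential map.

\begin{lemma}
Let $|\ell|,|y|\le1$, and let $\partial$ be the derivation of $T(V)$ such
that $\partial v=\varphi(v,\ell)$ for $v\in V$. Then in $A$
\begin{equation}\label{move}
\Sym(\ell^ky)=\ell^ky+\sum_{s=1}^k\frac1{s+1}\binom ks\,
\ell^{k-s}\,\partial^sy .
\end{equation}
The element $\partial^sy$ is a combination of unit words of length at most
$1+sD$, of mass at most $s!\,(D\eps)^s$.
\end{lemma}

\begin{proof}
In $A$ we have $v\ell=\ell v+\partial v$, and therefore $w\ell=\ell
w+\partial w$ for any $w\in T(V)$. By induction,
$y\ell^j=\sum_s\binom js\ell^{j-s}\partial^sy$. Substitute this into
$$
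\Sym(\ell^ky)=\frac1{k+1}\sum_{j=0}^k\ell^{k-j}y\ell^j .
$$
Since $\sum_{j=0}^k\binom js=\binom{k+1}{s+1}$, we get (\ref{move}).

The derivation $\partial$ sends a unit word of length $r$ to a combination
of unit words of length at most $r+D$, of mass at most $r\eps$. So the mass
for $\partial^sy$ is at most
$\eps^s\prod_{i=0}^{s-1}(1+iD)\le s!\,(D\eps)^s$.
\end{proof}

\subsection{The maximum principle}
Let $m\ge1$, and let $\psi$ be a linear functional on $A_m$, extended by
zero to the other weights. For $r\ge0$ put
$$
N_r=\sup\bigl\{\,|\psi(\ell^ky_1\cdots y_r)|\ :\ k\ge0,\
|\ell|,|y_1|,\dots,|y_r|\le1\bigr\}.
$$
The functional $\psi$ kills all words of length greater than $m$. Hence the
numbers $N_r$ are finite, and they vanish for $r>m$. Put
$$
x=(m-1)D\eps,\qquad f(z)=\sum_{s\ge1}\frac{z^s}{s+1}.
$$
Note that $f(1/2)=2\ln2-1$, and that $f(z)\le z/(2-2z)$ for $0\le z<1$.

\begin{lemma}
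Suppose that a number $K>1$ satisfies
\begin{equation}\label{cond}
\theta:=K^{-1}+f(xK^D)<1 .
\end{equation}
Then $N_r\le K^rN_0$ for all $r$. Moreover, for all $k$ and
$|\ell|,|y|\le1$,
\begin{equation}\label{close}
|\psi(\ell^ky)-\psi(\Sym(\ell^ky))|\le Kf(xK^D)\,N_0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $M=\max_rK^{-r}N_r$. Take $r\ge1$ and a word $\ell^ky_1\cdots y_r$ as
in the definition of $N_r$. We may assume that $k\le m-1$. Multiply
(\ref{move}), with $y=y_1$, by $y_2\cdots y_r$ on the right, and apply
$\psi$. We have $\binom ks s!\,(D\eps)^s\le x^s$. By Lemma 1.2, the $s$-th
term of the sum is therefore at most $x^sMK^{r+sD}/(s+1)$ in absolute
value. Thus
\begin{equation}\label{step}
\bigl|\psi(\ell^ky_1\cdots y_r)-
\psi(\Sym(\ell^ky_1)\,y_2\cdots y_r)\bigr|\le MK^rf(xK^D).
\end{equation}
Apply (\ref{banach}) to the symmetric form
$(v_0,\dots,v_k)\mapsto\psi(\Sym(v_0\cdots v_k)\,y_2\cdots y_r)$. It gives
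$$
|\psi(\Sym(\ell^ky_1)\,y_2\cdots y_r)|\le N_{r-1}\le MK^{r-1}.
$$
So $K^{-r}N_r\le\theta M$ for every $r\ge1$. As $\theta<1$, the maximum
defining $M$ is attained at $r=0$, that is, $M=N_0$. The inequality
(\ref{close}) is now (\ref{step}) with $r=1$.
\end{proof}

\begin{proposition}
The map $\Sym\colon S(V)_m\to A(\varphi)_m$ is surjective if
$$
(m-1)\|\varphi\|<\frac1{e\,d(d-1)} .
$$
In the quadratic case it is enough that $(m-1)\|\varphi\|<1-\ln2$.
\end{proposition}

\begin{proof}
Let $\psi$ vanish on the image. Then $N_0=0$, because the weight components
of $\ell^k$ are symmetric tensors. If (\ref{cond}) holds for some $K$, the
Lemma shows that all $N_r$ vanish, so $\psi=0$.

In the general case take $K=1+1/D$. Then $K^D<e$ and $xK^D<1/(D+1)$, whence
$$
f(xK^D)<\frac1{2D}\le\frac1{D+1}=1-K^{-1}.
$$
In the quadratic case take $K^{-1}=2-2\ln2$. Then $xK<1/2$, and
$f(xK)<2\ln2-1=1-K^{-1}$.
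\end{proof}

No Jacobi identity has been used so far. It is needed only for injectivity.

\subsection{The Jacobi identity}
Until the end of Section 1 we are in the quadratic case. Let $R\subset
V\otimes V$ be the span of the elements $r(u,v)$.

\begin{lemma}
Suppose that $\eps\le1/20$ and $\dim A_3=\dim S^3(V)$. Let
$|\ell|,|u|,|v|\le1$. Then, modulo $R\otimes V$, the element
$$
\ell\,r(u,v)+u\,r(v,\ell)+v\,r(\ell,u)
$$
is an absolutely convergent combination, of mass at most $10\eps$, of
elements $y\,r(u',v')$ with $|y|,|u'|,|v'|\le1$.
\end{lemma}

\begin{proof}
Call the elements $y\,r(u',v')$ and $r(u',v')\,y$ with $|y|,|u'|,|v'|\le1$
elementary. The average length of a permutation of three letters is $3/2$.
So for $t\in V^{\otimes3}$ the difference between $t$ and its
symmetrization is a combination, of mass at most $\frac32\|t\|$, of
elements $y(u'v'-v'u')$ and $(u'v'-v'u')y$. Replacing each commutator by
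$r+\varphi$, we obtain
$$
t=(\text{a symmetric tensor})+\rho+t',
$$
where $\rho$ is a combination of elementary elements of mass at most
$\frac32\|t\|$, and $\|t'\|\le\frac32\eps\|t\|$. Repeat this with $t'$, and
so on. In the limit $t$ becomes a symmetric tensor plus a combination of
elementary elements of mass at most $\frac32\|t\|/(1-\frac32\eps)$.

By Proposition 1.3 and the assumption on $A_3$, the map $\Sym$ is bijective
in degree $3$. Hence the symmetric tensor is zero if $t\in I_3$. Take
$$
t=[\ell,r(u,v)]+[u,r(v,\ell)]+[v,r(\ell,u)]\in I_3 .
$$
The Jacobi identity for commutators in $T(V)$ gives
$$
t=-[\ell,\varphi(u,v)]-[u,\varphi(v,\ell)]-[v,\varphi(\ell,u)],
$$
so $\|t\|\le6\eps$. The mass is thus at most
$9\eps/(1-\frac32\eps)\le10\eps$. It remains to reduce modulo $R\otimes V$.
\end{proof}

\subsection{The PBW theorem for one quadratic algebra}

\begin{theorem}
Let $\varphi\colon\Lambda^2V\to V\otimes V$ be such that $\dim
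A(\varphi)_3=\dim S^3(V)$. Then $\Sym\colon S^m(V)\to A(\varphi)_m$ is
bijective whenever $m\|\varphi\|\le1/5$.
\end{theorem}

\begin{proof}
Surjectivity follows from Proposition 1.3. We prove that $\dim A_m\ge\dim
S^m(V)$ by induction on $m$. This is clear for $m\le2$, and it is assumed
for $m=3$. Let $m\ge4$, so that $\eps\le1/20$. Consider
$$
Q=I_m/I_{m-1}V=\ker(A_{m-1}\otimes V\to A_m).
$$
It is a quotient of $A_{m-2}\otimes R$. We claim that $Q$ is spanned by the
elements $\ell^{m-2}r(\ell,v)$ with $\ell,v\in V$.

Let $\chi$ be a functional on $Q$ which kills these elements, and put
$$
\mu=\max_{|\ell|,|u|,|v|\le1}|\chi(\ell^{m-2}r(u,v))| .
$$
For fixed $u,v$ apply Lemma 1.3 to the functional $a\mapsto\chi(a\,r(u,v))$
on $A_{m-2}$. We can take $K=5/4$, since then $f(xK)\le f(1/4)\le1/6$. For
vectors of norm at most $1$ we get
\begin{equation}\label{two}
\begin{aligned}
&|\chi(\ell^{m-3}y\,r(u,v))|\le\tfrac54\mu,\\
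&|\chi(\ell^{m-3}y\,r(u,v))-\chi(\Sym(\ell^{m-3}y)\,r(u,v))|
\le\tfrac14\mu .
\end{aligned}
\end{equation}

Now fix $\ell,u,v$ of norm at most $1$, and let
$p=\chi(\ell^{m-2}r(u,v))$. Differentiate the identity
$\chi(\ell^{m-2}r(\ell,v))=0$ with respect to $\ell$ in the direction $u$,
and do the same with $u$ and $v$ interchanged. This gives
\begin{equation}\label{polar}
\chi(\Sym(\ell^{m-3}u)\,r(v,\ell))=
\chi(\Sym(\ell^{m-3}v)\,r(\ell,u))=\frac p{m-2}.
\end{equation}
Multiply the element of Lemma 1.4 by $\ell^{m-3}$ on the left and apply
$\chi$. The terms from $R\otimes V$ give zero in $Q$. By (\ref{two}) and
(\ref{polar}),
$$
\Bigl(1+\frac2{m-2}\Bigr)|p|\le\frac\mu2+\frac54\cdot10\eps\mu
\le\Bigl(\frac12+\frac5{2m}\Bigr)\mu .
$$
The coefficient on the right is smaller than the one on the left. Taking
the maximum over $\ell,u,v$, we find that $\mu=0$. The powers $\ell^{m-2}$
span $A_{m-2}$, so $\chi=0$. This proves the claim.

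The expression $\ell^{m-2}r(\ell,v)$ is homogeneous of degree $m-1$ in
$\ell$ and linear in $v$. So it defines a linear map $S^{m-1}(V)\otimes
V\to Q$, which is surjective by the claim. This map kills the elements
$\ell^{m-1}\otimes\ell$, which span a copy of $S^m(V)$. With $n=\dim V$, it
follows that $\dim Q\le n\dim S^{m-1}(V)-\dim S^m(V)$. Therefore
$$
\dim A_m=n\dim A_{m-1}-\dim Q\ge\dim S^m(V). \qedhere
$$
\end{proof}

\section{Applications to deformation quantization}

\subsection{A lemma}
We return to arbitrary positive weights. Let $\mathcal R$ be the cobar
resolution of $S(V)$, see [Sh07, Section 1.3]. It is the free graded
algebra generated by the spaces $\Lambda^kV$, $k\ge1$, placed in
cohomological degrees $1-k$. Its differential $\delta_0$ satisfies
$\delta_0(u\wedge v)=uv-vu$, and its cohomology is $S(V)$ in degree $0$.
The weight components of $\mathcal R$ are finite-dimensional.

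Consider weight-preserving linear maps
$$
\varphi\colon\Lambda^2V\to\mathcal R^0=T(V),\qquad
\sigma\colon\Lambda^3V\to\mathcal R^{-1}.
$$
Put $\delta=0$ on $V$, $\delta=\delta_0-\varphi$ on $\Lambda^2V$, and
$\delta=\delta_0-\sigma$ on $\Lambda^3V$. The graded Leibniz rule extends
$\delta$ to maps
\begin{equation}\label{complex}
\mathcal R^{-2}\to\mathcal R^{-1}\to\mathcal R^0 .
\end{equation}
The cokernel of the second map is $A(\varphi)$. The composition vanishes if
and only if
\begin{equation}\label{mc}
\delta^2|_{\Lambda^3V}=0 .
\end{equation}
This is a finite system of polynomial equations in the finitely many
coefficients of $\varphi$ and $\sigma$.

\begin{lemma}
Let $(\varphi_\hbar,\sigma_\hbar)$ be a solution of \textup{(\ref{mc})}
which is holomorphic in a disc $|\hbar|<\hbar_0$ and vanishes at $\hbar=0$.
Then $\dim A(\varphi_\hbar)_m\ge\dim S(V)_m$ for all $m$ and all $\hbar$ in
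the disc.
\end{lemma}

\begin{proof}
Consider (\ref{complex}) in weight $m$. At $\hbar=0$ it is exact in the
middle. For $\hbar$ near $0$ the rank of the first map is at least its rank
at $0$. Hence the rank of the second map is at most its rank at $0$. This
bound is expressed by the vanishing of some minors, so it holds on the
whole disc.
\end{proof}

\subsection{Algebraic relations}
Let $\alpha$ be a Poisson bivector \emph{of weight zero}, which means that
$\{S(V)_a,S(V)_b\}\subset S(V)_{a+b}$. We recall the formal result of
[Sh07, Sections 2.4 and 2.7]; see also [CFR, Section 2]. The differential
$\delta_0$ deforms to a square-zero derivation of $\mathcal R[[\hbar]]$,
equal to $\delta_0-\hbar\,\Sym\,\alpha+\mathcal O(\hbar^2)$ on
$\Lambda^2V$. Each of its Taylor coefficients is given by contractions of
copies of $\alpha$ along graphs, and so depends on $\alpha$ polynomially
and $GL(V)$-equivariantly. In particular, it preserves the weight. Thus we
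have a formal solution $(\widehat\varphi,\widehat\sigma)$ of (\ref{mc}),
and $\widehat\varphi(x_i,x_j)$ is Shoikhet's series $R_{ij}(\hbar)$.

In the quadratic case we sometimes use an auxiliary grading
$V=\bigoplus_{\lambda\in\mathbb Z}V^\lambda$, which we call a
\emph{height}. It extends additively to tensors. A linear map between
spaces of tensors is \emph{triangular} if it sends the elements of each
height $\lambda$ to sums of elements of heights at most $\lambda$. This
applies to $\alpha\colon\Lambda^2V\to S^2V$, and to $\varphi$.

\begin{lemma}
For any $N\ge2$ there is a solution $(\varphi_\hbar,\sigma_\hbar)$ of
\textup{(\ref{mc})} whose coefficients are algebraic functions, holomorphic
near $\hbar=0$, and which is congruent to
$(\widehat\varphi,\widehat\sigma)$ modulo $\hbar^N$. If $\alpha$ is
quadratic and triangular for some height, then $\varphi_\hbar$ can be taken
triangular too.
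\end{lemma}

\begin{proof}
Artin's approximation theorem [Ar, Theorem 1.10] says that a solution in
$\C[[\hbar]]$ of a finite system of polynomial equations is congruent
modulo $\hbar^N$ to a solution in algebraic power series. Such series
converge near $0$. If $\alpha$ is triangular, then so is $\widehat\varphi$,
by equivariance. Triangularity is a system of linear equations on
$\varphi$, which we add to (\ref{mc}).
\end{proof}

\subsection{The PBW theorem at a numerical value of $\hbar$}

\begin{theorem}
Let $\alpha\ne0$ be a polynomial Poisson bivector of weight zero, and let
$N\ge2$. There are $\hbar_0>0$ and weight-preserving relations
$$
uv-vu=\varphi_\hbar(u,v),\qquad
\varphi_\hbar=\hbar\,\Sym\,\alpha+\mathcal O(\hbar^2),
$$
which are algebraic in $\hbar$, holomorphic for $|\hbar|<\hbar_0$, and
congruent to Shoikhet's relations modulo $\hbar^N$, with the following
property. For every complex $\hbar$ with $|\hbar|<\hbar_0$, the map
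$$
\Sym\colon S(V)_m\to A(\varphi_\hbar)_m
$$
is bijective for all $m$ such that $m\,|\hbar|\,\|\alpha\|\le c$. Here
$c=0.3$ if $\alpha$ is quadratic and all weights are $1$, and
$c=1/(3d(d-1))$ in general.
\end{theorem}

\begin{proof}
Take $\varphi_\hbar$ from Lemma 2.2. Choose $\hbar_0$ so small that
$\|\varphi_\hbar\|\le1.02\,|\hbar|\,\|\alpha\|$ for $|\hbar|<\hbar_0$. We
have $1.02\cdot0.3<1-\ln2$ and $1.02/3<1/e$. So the map is surjective by
Proposition 1.3. By Lemma 2.1 the dimension of its target is at least that
of its source.
\end{proof}

The proof applies to any holomorphic solution of (\ref{mc}) which vanishes
at $0$ and has $\varphi_\hbar=\hbar\,\Sym\,\alpha+\mathcal O(\hbar^2)$. In
particular, it applies to Shoikhet's own differential whenever that
converges.

\subsection{The range is optimal}
Let $V$ have an orthonormal basis $x,y$ of weight $1$, and let
$\{x,y\}=xy$. Then $\|\alpha\|=1$.

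\begin{proposition}
For this bracket, let $\varphi_\hbar=\hbar\,\Sym\,\alpha+\mathcal
O(\hbar^2)$ be any holomorphic family of quadratic relations. For all large
$m$ there is a point $\hbar_m=2\pi i/m+\mathcal O(m^{-2})$ at which
$\Sym\colon S^m(V)\to A(\varphi_{\hbar_m})_m$ is not injective.
Consequently, the constant $0.3$ in Theorem 2.3 cannot be replaced by a
number greater than $2\pi$.
\end{proposition}

\begin{proof}
Write the single relation as $a(\hbar)(xy-yx)=\hbar\,s(\hbar)$, where $a$
is a scalar and $s$ is a symmetric tensor. Then $a(0)=1$ and
$s(0)=\Sym(xy)$. The binary form $s(0)$ has distinct roots. Hence
$s(\hbar)=\Sym(XY)$ for a holomorphic basis $X=x+\mathcal O(\hbar)$,
$Y=y+\mathcal O(\hbar)$ of $V$. In this basis the relation is $XY=qYX$,
with $q=1+\hbar+\mathcal O(\hbar^2)$ holomorphic. So
$$
\Sym(X^{m-1}Y)=\frac{1+q+\dots+q^{m-1}}m\;YX^{m-1}
$$
in $A(\varphi_\hbar)$. Take for $\hbar_m$ the small solution of
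$q(\hbar)=e^{2\pi i/m}$.
\end{proof}

\subsection{Triangular relations}
In the example above the dimensions of the graded components remain right
although $\Sym$ degenerates. We now study the dimensions in all degrees.
From here on we are in the quadratic case. Call a height \emph{fine} if
$\dim V^\lambda\le3$ for all $\lambda$.

We need a theorem of Artin, Tate and Van den Bergh [ATV, Theorem 1]. Let
$W$ have a basis $x_1,x_2,x_3$, and let $R\subset W\otimes W$ have
dimension $3$. Suppose that $\sum x_if_i=\sum g_ix_i$ in $W^{\otimes3}$ for
two bases $\{f_i\}$ and $\{g_i\}$ of $R$. Write $f_i=\sum_jM_{ij}x_j$, and
suppose that the matrix of linear forms $(M_{ij})$ has rank at least $2$ at
every point of $\mathbb P^2$. Then $T(W)/(R)$ is a regular algebra of
dimension $3$, and in particular its Hilbert series is $(1-t)^{-3}$.

The next proof is a block version of the usual leading term argument.

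\begin{lemma}
Fix a fine height on $V$. There is $\eps_0>0$ with the following property.
If $\varphi$ is triangular, $\|\varphi\|<\eps_0$, and $\dim
A(\varphi)_3\ge\dim S^3(V)$, then $\dim A(\varphi)_m\le\dim S^m(V)$ for all
$m$.
\end{lemma}

\begin{proof}
Write $V\otimes V=E\oplus F$, where
$$
E=\bigoplus_{\lambda>\mu}V^\lambda\otimes V^\mu\ \oplus\
\bigoplus_\lambda\Lambda^2V^\lambda,\qquad
F=\bigoplus_{\lambda<\mu}V^\lambda\otimes V^\mu\ \oplus\
\bigoplus_\lambda S^2V^\lambda .
$$
The map $r\colon\Lambda^2V\to V\otimes V$ followed by the projection to $E$
is triangular. It is invertible for $\varphi=0$, hence for small $\varphi$,
and its inverse is again triangular. So the relations of $A=A(\varphi)$ can
be written as $t=\tau(t)$, $t\in E$, with a triangular map $\tau\colon E\to
F$. Let $\tau^\lambda\colon\Lambda^2V^\lambda\to S^2V^\lambda$ be its
diagonal block. It tends to zero with $\varphi$. Let $A^\lambda$ be the
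quotient of $T(V^\lambda)$ by the relations $t=\tau^\lambda(t)$.

Say that the words in $V^{\lambda_1}\otimes\dots\otimes V^{\lambda_m}$ have
type $(\lambda_1,\dots,\lambda_m)$. Order the types of a given length by
their sums, and lexicographically when the sums are equal. This order is
compatible with concatenation. Let $t\in E$ have type $(\lambda,\mu)$, so
that $\lambda\ge\mu$. A type $(\lambda',\mu')$ occurring in $\tau(t)$
satisfies $\lambda'\le\mu'$ and $\lambda'+\mu'\le\lambda+\mu$. If the sums
are equal, then $\lambda'\le(\lambda+\mu)/2\le\lambda$. Thus
$(\lambda',\mu')$ is strictly smaller than $(\lambda,\mu)$, unless all four
numbers coincide.

Filter $A_m$ by types. By the above, the graded piece of a type vanishes
unless the type is non-decreasing. If it is non-decreasing, and each
$\lambda$ occurs in it $m_\lambda$ times, the piece is a quotient of
$\bigotimes_\lambda A^\lambda_{m_\lambda}$. Hence
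\begin{equation}\label{blocks}
\dim A_m\le\sum_{\sum m_\lambda=m}\ \prod_\lambda\dim A^\lambda_{m_\lambda}.
\end{equation}
It remains to show that $\dim A^\lambda_j\le\dim S^j(V^\lambda)$ for all
$j$. For $j\le3$ and small $\varphi$ this follows from Proposition 1.3.
Then (\ref{blocks}) with $m=3$, together with our assumption on $A_3$,
forces $\dim A^\lambda_3=\dim S^3(V^\lambda)$.

If $\dim V^\lambda\le1$, there is nothing to prove. Let $\dim V^\lambda=2$.
The symmetric part of the single relation is a product of linear forms, so
we can choose an orthonormal basis $x,y$ in which it has no term $y^2$.
Since it is small, the relation expresses $yx$ through $xy$ and $x^2$. So
the monomials $x^iy^j$ span $A^\lambda$.

Let $W=V^\lambda$ have dimension $3$, and let $R$ be the space of relations
of $A^\lambda$. The equality $\dim A^\lambda_3=10$ says that $(R\otimes
W)\cap(W\otimes R)$ is a line. As $\varphi\to0$, the space $R$ tends to
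$\Lambda^2W$, so this line tends to $\Lambda^3W$. A generator of the line
determines the $f_i$, the $g_i$ and the matrix $M$. The conditions of [ATV]
on them are open, and they hold for a generator of $\Lambda^3W$. Hence they
hold for small $\varphi$, and $A^\lambda$ has Hilbert series $(1-t)^{-3}$.
\end{proof}

\subsection{}
\begin{lemma}
Suppose that a quadratic bivector $\alpha$ is annihilated by an element
$Z\in\mathfrak{gl}(V)$ whose eigenspaces have dimension at most $3$. Then
$\alpha$ is triangular for a fine height.
\end{lemma}

\begin{proof}
Both parts of the Jordan decomposition $Z=Z_s+Z_n$ annihilate $\alpha$.
Choose a homomorphism to $\mathbb Z$ from the additive group generated by
the eigenvalues of $Z_s$, which separates these eigenvalues. Applying it to
the eigenvalues, we turn $Z_s$ into an operator $H$ with the same
eigenspaces and with integer eigenvalues, which still annihilates $\alpha$.

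By the Jacobson-Morozov theorem, $Z_n$ is the lowering operator of an
$\mathfrak{sl}_2$-triple commuting with $Z_s$. Let $h$ be its semisimple
element; put $h=0$ if $Z_n=0$. A vector killed by the lowering operator has
components only of non-positive $h$-weights. So $\alpha$ is triangular for
the height given by the eigenvalues of $LH+h$, for any integer $L$. For
large $L$ the eigenspaces of $LH+h$ are the joint eigenspaces of $H$ and
$h$. The dimension of such a space is at most the number of Jordan blocks
of $Z$ with the corresponding eigenvalue, hence at most $3$.
\end{proof}

Every quadratic Poisson bivector has a canonical linear symmetry, its
modular vector field $\sum_{i,j}(\partial\alpha_{ij}/\partial
x_j)\,\partial/\partial x_i$, which has trace zero. The bivector is called
unimodular if this field vanishes.

\subsection{Four variables}
Let $\dim V=4$. A \emph{Sklyanin bracket} is one which has, in some basis,
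the form
\begin{equation}\label{skl}
\{x_0,x_i\}=2a_ix_jx_k,\qquad\{x_j,x_k\}=2x_0x_i,\qquad a_1+a_2+a_3=0,
\end{equation}
where $(i,j,k)$ runs over the cyclic permutations of $(1,2,3)$.

We use the classification of Cerveau and Lins Neto and of Loray, Pereira
and Touzet, in the form presented in [P]. The variety of unimodular
quadratic Poisson brackets in four variables has six irreducible
components, whose general members are as follows.
\begin{itemize}
\item[(i)] In the components $L(1,1,1,1)$, $L(1,1,2)$, $R(1,3)$ and $E(3)$
there is a nonzero $x_0\in V$ with $\{x_0,V\}\subset x_0V$.
\item[(ii)] In the component $S(2,3)$ there is a basis in which
$x_1,x_2,x_3$ Poisson commute and $\{x_0,x_i\}\in\C[x_1,x_2,x_3]$.
\item[(iii)] In the component $R(2,2)$ the bracket is defined by two
quadratic forms:
$$
\{f,g\}=\frac{df\wedge dg\wedge dQ_1\wedge dQ_2}
{dx_0\wedge dx_1\wedge dx_2\wedge dx_3}.
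$$
\end{itemize}

\begin{lemma}
A quadratic Poisson bivector in four variables is triangular for a fine
height, or is a Sklyanin bracket.
\end{lemma}

\begin{proof}
Here a height is fine as soon as it is non-constant. Adding a constant to a
height does not affect triangularity. By the Hilbert-Mumford criterion, the
set $\mathcal T$ of quadratic bivectors which are triangular for a fine
height is therefore the complement of the set of $SL(V)$-stable points. In
particular, $\mathcal T$ is closed.

If $\alpha$ is not unimodular, its modular vector field is not scalar, so
$\alpha\in\mathcal T$ by Lemma 2.6. The brackets (i) are triangular if
$x_0$ has height $-1$ and a complement to it has height $0$. The brackets
(ii) are triangular if $x_0$ has height $1$ and $x_1,x_2,x_3$ have height
$0$. As $\mathcal T$ is closed, it contains these five components entirely.

The bracket (iii) depends linearly on $Q_1\wedge Q_2$, and it is nonzero
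when $Q_1\wedge Q_2\ne0$. Since the Grassmannian of pencils is compact,
such brackets form a closed set, which is then all of $R(2,2)$. Take a
nonzero one. Suppose first that $dQ_1$ and $dQ_2$ are linearly dependent at
some point of $\mathbb P^3$ where $Q_1=Q_2=0$. Make this point
$(1:0:0:0)$. After a change of basis in the pencil, $Q_1$ does not involve
$x_0$, and $Q_2$ has degree at most $1$ in $x_0$. Then the bracket is
triangular for the height used for (ii).

Otherwise the base curve of the pencil is smooth. As is classical, in this
case $Q_1=\sum x_i^2$ and $Q_2=\sum\lambda_ix_i^2$ in suitable bases, with
distinct $\lambda_i$. The bracket of any two coordinates is then a nonzero
multiple of the product of the other two. Rescaling the coordinates gives
the first two formulas in (\ref{skl}), and the Jacobi identity for
$x_1,x_2,x_3$ gives the third.
\end{proof}

\subsection{The PBW property in all degrees}

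\begin{theorem}
Let $\alpha$ be a quadratic Poisson bivector. Suppose that $\alpha$ is
annihilated by an element of $\mathfrak{gl}(V)$ whose eigenspaces have
dimension at most $3$, or that $\dim V\le4$. Then there are $\hbar_0>0$ and
quadratic relations $\varphi_\hbar=\hbar\,\Sym\,\alpha+\mathcal
O(\hbar^2)$, algebraic in $\hbar$ and holomorphic for $|\hbar|<\hbar_0$,
such that
$$
\dim A(\varphi_\hbar)_m=\dim S^m(V)
$$
for all $m\ge0$ and all complex $\hbar$ with $|\hbar|<\hbar_0$.
\end{theorem}

\begin{proof}
If $\dim V\le3$, the constant height is fine. So, by Lemmas 2.6 and 2.7,
$\alpha$ is triangular for a fine height or is a Sklyanin bracket.

In the first case take a triangular $\varphi_\hbar$ from Lemma 2.2. Lemma
2.1 gives the lower bound for the dimensions in all degrees. Lemma 2.5
gives the upper bound in all degrees, as soon as
$\|\varphi_\hbar\|<\eps_0$.

In the second case take the relations
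$$
x_0x_i-x_ix_0=\hbar\,b_i(x_jx_k+x_kx_j),\qquad
x_jx_k-x_kx_j=\hbar\,(x_0x_i+x_ix_0),
$$
where $b_1=a_1$, $b_2=a_2$ and $b_3=a_3/(1+\hbar^4a_1a_2)$. For $\hbar\ne0$
these are the standard relations of the Sklyanin algebra on the generators
$\hbar x_0,x_1,x_2,x_3$. Its parameters are $\beta_i=\hbar^2b_i$, and they
satisfy $\beta_1+\beta_2+\beta_3+\beta_1\beta_2\beta_3=0$. Smith and
Stafford [SS] proved that this algebra has Hilbert series $(1-t)^{-4}$
unless both $1$ and $-1$ occur among the $\beta_i$. This does not happen
for small $\hbar$.
\end{proof}

\begin{remark}
The argument does not reach the $SL(V)$-stable bivectors in five or more
variables, nor the other bivectors which are not triangular for a fine
height. For them we do not know whether the conclusion holds in degrees
beyond the range of Theorem 2.3. Proposition 2.4 shows that a general proof
cannot use the symmetrized monomials as a basis.
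\end{remark}

\end{document}
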